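# A pointwise proof of the two-weight $L^p\to L^q$ theorem for well localized operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vuorinen characterized the boundedness of well localized operators from $L^p(\mu)$ to $L^q(\nu)$, for all $1<p,q<\infty$, by square function testing conditions. We deduce his theorem from one pointwise inequality, which is proved by telescoping and Cauchy–Schwarz. The proof has no stopping cubes, no Carleson embedding theorem, and no separate norm estimates for a paraproduct and a near-diagonal part.

## 1. The theorem, earlier proofs, and what is new

Let $\mu,\nu$ be Radon measures on $\mathbb R^n$. Let $\mathcal D=\bigcup_{k\in\mathbb Z}\mathcal D_k$ be a dyadic lattice, where $\mathcal D_k$ consists of half-open cubes of side length $\ell(Q)=2^{-k}$. We write $\operatorname{gen}Q=k$ for $Q\in\mathcal D_k$, and $Q^{(j)}$ for the $j$-th ancestor of $Q$.

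For a Radon measure $\sigma$, let $\langle u\rangle_Q^\sigma$ be the $\sigma$-average of $u$ on $Q$, taken to be $0$ if $\sigma(Q)=0$. Put
$$
E_k^\sigma u=\sum_{Q\in\mathcal D_k}\langle u\rangle^\sigma_Q1_Q,\qquad
\Delta_k^\sigma=E_k^\sigma-E_{k-1}^\sigma,\qquad
\Delta_R^\sigma u=1_R\,\Delta_k^\sigma u\quad(R\in\mathcal D_{k-1}).
$$
The function $\Delta^\sigma_Ru$ depends only on $u|_R$. It vanishes $\sigma$-a.e. exactly when $u$ is orthogonal to all $\sigma$-Haar functions of $R$.

A *step function* is a finite real linear combination of indicators of dyadic cubes. Let $T$ and $T^*$ be linear maps from step functions to $L^1_{\rm loc}(\nu)$ and $L^1_{\rm loc}(\mu)$, respectively, such that
$$
\langle Tf,g\rangle_\nu=\langle f,T^*g\rangle_\mu .
$$
This identity shows that the pairing depends only on the $\mu$-a.e. class of $f$ and the $\nu$-a.e. class of $g$.

The operator $T$ is *well localized* with parameter $r\in\{0,1,2,\dots\}$ if $\Delta_R^\nu T1_Q=0$ and $\Delta_R^\mu T^*1_Q=0$ whenever

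* **(a)** $\ell(R)\le2\ell(Q)$ and $R\not\subseteq Q^{(r+1)}$, or
* **(b)** $\ell(R)\le2^{-r}\ell(Q)$ and $R\not\subseteq Q$.

Fix $1<p,q<\infty$. Let $\|T\|\in[0,\infty]$ be the best constant in
$$
|\langle Tf,g\rangle_\nu|\le\|T\|\,\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\nu)}
$$
for step functions $f,g$. By density and duality, $\|T\|$ is finite exactly when $T$ extends boundedly from $L^p(\mu)$ to $L^q(\nu)$. It is then the norm of that extension, and also of $T^*:L^{q'}(\nu)\to L^{p'}(\mu)$.

Let $\mathcal T\in[0,\infty]$ be the best constant in
$$
\Big\|\Big(\sum_Qa_Q^2\,|1_{R(Q)}T1_Q|^2\Big)^{1/2}\Big\|_{L^q(\nu)}
\le\mathcal T\,\Big\|\Big(\sum_Qa_Q^21_Q\Big)^{1/2}\Big\|_{L^p(\mu)}. \tag{1}
$$
Here $(a_Q)$ is any finitely supported family of nonnegative numbers, and $R(Q)$ is any dyadic cube of the same size as $Q$. Define $\mathcal T^*$ in the same way, with $(T,\mu,\nu,p,q)$ replaced by $(T^*,\nu,\mu,q',p')$.

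**Theorem** (Vuorinen [V1, Theorem 4.2]). *A well localized operator $T$ extends boundedly from $L^p(\mu)$ to $L^q(\nu)$ if and only if $\mathcal T$ and $\mathcal T^*$ are finite. More precisely, with $N=2^{n(r+1)}$,*
$$
\mathcal T+\mathcal T^*\lesssim\|T\|\lesssim N^{3/2}(\mathcal T+\mathcal T^*).
$$

Implicit constants depend only on $p,q,n$. The dependence on $r$ is left unspecified in [V1]. There the cubes $R(Q)$ are drawn from the finite family being tested. This gives the same condition, because one can add cubes with coefficient zero.

### Earlier proofs

Nazarov, Treil and Volberg [NTV] proved the case $p=q=2$, where (1) reduces to testing one cube at a time. Benge [Be] gave another $L^2$ argument, and Bickel, Culiuc, Treil and Wick [BCTW] treated matrix measures. All three use a Carleson embedding theorem. Vuorinen [V2] proved a related $L^p\to L^q$ theorem for dyadic shifts, using principal cubes and a vector-valued Carleson embedding.

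For general exponents, the simplest proof I know of is that of [V1]. It splits the bilinear form into two triangular halves, and each half into a near-diagonal part and a paraproduct. The near-diagonal part is subdivided and tested. The paraproduct requires principal cubes, their sparseness, an $L^p$ Carleson embedding theorem, and a randomized estimate for martingale transforms adapted to the principal cubes.

### What is new

We attach to $f$ one explicit family $(a_Q)$. The number $a_Q^2$ is the increment at $Q$ of
$$
(\text{square function of }f)^2+(\text{running maximum of }f)^2 .
$$
We show that the martingale differences of an entire triangular half of $Tf$ are dominated **pointwise** by those of the testing vector $(a_Q1_{Q^{(r+1)}}T1_Q)_Q$. This lemma replaces both the near-diagonal argument and the paraproduct argument.

The triangular splitting, and the collapse of the large cubes into one average, come from [NTV]. Summing the increments of an increasing process is a classical device in martingale theory; see [G], and [ABPST] for running maxima. To my knowledge, the use of these increments as testing coefficients and the resulting pointwise inequality are new.

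### The classical input

Fix an integer $K\ge0$. For a function $u$ with values in a Euclidean space, put
$$
S_\sigma u=\Big(|E_0^\sigma u|^2+\sum_{k=1}^K|\Delta_k^\sigma u|^2\Big)^{1/2},\qquad
M_\sigma u=\max_{0\le k\le K}|E_k^\sigma u|.
$$
The inequalities of Burkholder [Bu] and Doob, in their Hilbert space form, say that
$$
\|S_\sigma u\|_{L^s(\sigma)}+\|M_\sigma u\|_{L^s(\sigma)}\le C_s\|u\|_{L^s(\sigma)},\qquad1<s<\infty, \tag{2}
$$
where $C_s$ depends only on $s$. The scalar square function inequality is also used in [V1]. Vector values add no difficulty, and the appendix gives the short derivation of (2) from Doob's scalar inequality.

## 2. The pointwise inequality

**Lemma.** *Let $T$ be well localized and let $f$ be a step function. There is a finitely supported family $a_Q\ge0$ with*
$$
\sum_Qa_Q^21_Q=(S_\mu f)^2+(M_\mu f)^2 \tag{3}
$$
*such that the vector-valued function $U=(a_Q1_{Q^{(r+1)}}T1_Q)_Q$ satisfies, $\nu$-a.e.,*
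$$
|\Delta_k^\nu TE_j^\mu f|\le\sqrt{2N}\,|\Delta_k^\nu U|
\qquad\text{for }1\le k\le K,\quad j\in\{k-1,k\}. \tag{4}
$$

**Proof.** We use only cubes of generation at most $K$, and set $a_Q=0$ for the others. Let $f_Q=\langle f\rangle_Q^\mu$ if $\operatorname{gen}Q\ge0$, and $f_Q=0$ if $\operatorname{gen}Q<0$. Define
$$
d_Q=f_Q-f_{Q^{(1)}},\qquad
m_Q=\max_{P\supseteq Q}f_P^2,\qquad
a_Q^2=d_Q^2+\big(m_Q-m_{Q^{(1)}}\big).
$$
Since $f$ has bounded support, only finitely many of these numbers are nonzero. Since $m_Q\ge m_{Q^{(1)}}$, we have $a_Q^2\ge d_Q^2$. Telescoping gives (3), as well as
$$
E_j^\mu f=\sum_{\operatorname{gen}Q\le j}d_Q1_Q,\qquad
f_P=\sum_{Q\supseteq P}d_Q,\qquad
f_P^2\le m_P\le\sum_{Q\supseteq P}a_Q^2. \tag{5}
$$

It suffices to prove (4) on a fixed $R\in\mathcal D_{k-1}$. Let $P=R^{(r)}$. If $Q\in\mathcal D_k$ lies outside $P$, then $Q^{(r+1)}$ is disjoint from $P$, so $\Delta_R^\nu T1_Q=0$ by (a). By linearity,
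$$
\Delta_R^\nu T1_Q=\Delta_R^\nu T1_{Q\cap P}\qquad\text{whenever }\operatorname{gen}Q\le k .
$$
Write $t_Q=\Delta_R^\nu T1_Q$ for these cubes. Thus $t_Q=0$ if $Q\cap P=\emptyset$, and $t_Q=t_P$ if $Q\supseteq P$. The two identities in (5) give
$$
\Delta_R^\nu TE_j^\mu f=f_P\,t_P+\sum_{Q\subsetneq P,\ \operatorname{gen}Q\le j}d_Q\,t_Q .
$$
The right side has at most $1+2^n+\dots+2^{n(r+1)}\le2N$ terms. By Cauchy–Schwarz, the inequality in (5), and $d_Q^2\le a_Q^2$,
$$
|\Delta_R^\nu TE_j^\mu f|^2
\le2N\Big(\sum_{Q\supseteq P}a_Q^2t_Q^2+\sum_{Q\subsetneq P,\ \operatorname{gen}Q\le j}a_Q^2t_Q^2\Big).
$$
Every cube in these two sums satisfies $Q^{(r+1)}\supseteq P\supseteq R$. Hence $a_Qt_Q$ is the $Q$-th coordinate of $\Delta_R^\nu U$, and the right side is at most $2N|\Delta_R^\nu U|^2$. ∎

## 3. Proof of the theorem

### Sufficiency

Suppose that $\mathcal T,\mathcal T^*<\infty$, and let $f,g$ be step functions. Their supports lie in a cube $y+[0,\ell]^n$, where $\ell$ is a power of $2$. At most $2^n$ dyadic cubes of side $\ell$ meet this cube, since each contains one of its vertices. Only ratios of side lengths matter, so we may renumber the generations to make these cubes belong to $\mathcal D_0$.

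Choose $K\ge0$ so that $f$ and $g$ are constant on the cubes of $\mathcal D_K$. Telescoping $\langle TE_k^\mu f,E_k^\nu g\rangle_\nu$ from $k=0$ to $k=K$ gives
$$
\langle Tf,g\rangle_\nu
=\langle TE_0^\mu f,E_0^\nu g\rangle_\nu
+\sum_{k=1}^K\langle TE_k^\mu f,\Delta_k^\nu g\rangle_\nu
+\sum_{k=1}^K\langle\Delta_k^\mu f,T^*E_{k-1}^\nu g\rangle_\mu . \tag{6}
$$

The first term is a sum of at most $4^n$ terms $\langle f\rangle_P^\mu\langle g\rangle_{P'}^\nu\langle T1_P,1_{P'}\rangle_\nu$ with $P,P'\in\mathcal D_0$. By (1) for a single cube and Hölder's inequality, each has absolute value at most $\mathcal T\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\nu)}$.

For the first sum in (6), take $U$ from the Lemma. Each $Q^{(r+1)}$ is a disjoint union of $N$ cubes of the same size as $Q$. So $U$ is a sum of $N$ vectors of the kind tested in (1), and (3) and (2) give
$$
\|U\|_{L^q(\nu)}\le N\mathcal T\,\|S_\mu f+M_\mu f\|_{L^p(\mu)}\lesssim N\mathcal T\|f\|_{L^p(\mu)}. \tag{7}
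$$
Since $\Delta_k^\nu$ is a self-adjoint projection, (4), Hölder's inequality, (2) and (7) yield
$$
\begin{aligned}
\Big|\sum_{k=1}^K\langle TE_k^\mu f,\Delta_k^\nu g\rangle_\nu\Big|
&=\Big|\sum_{k=1}^K\langle\Delta_k^\nu TE_k^\mu f,\Delta_k^\nu g\rangle_\nu\Big|
\le\sqrt{2N}\int S_\nu U\cdot S_\nu g\,d\nu\\
&\lesssim N^{1/2}\|U\|_{L^q(\nu)}\|g\|_{L^{q'}(\nu)}
\lesssim N^{3/2}\mathcal T\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\nu)}.
\end{aligned}
$$

The second sum in (6) is estimated in the same way, by applying the Lemma to $T^*$ and $g$ with $j=k-1$. This gives the same bound with $\mathcal T^*$ in place of $\mathcal T$. Hence $\|T\|\lesssim N^{3/2}(\mathcal T+\mathcal T^*)$.

### Necessity

This is the usual proof of the Marcinkiewicz–Zygmund inequality [MZ]. Let $\gamma_i$ be independent standard Gaussians, and put $\kappa_s=(\mathbb E|\gamma_1|^s)^{1/s}$. For real $x_i$, the sum $\sum_i\gamma_ix_i$ has the law of $(\sum_ix_i^2)^{1/2}\gamma_1$.

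Suppose that $\|T\|<\infty$. For finitely many step functions $f_i$, put $F=\sum_i\gamma_if_i$. The inequalities of Minkowski and Jensen give
$$
\begin{aligned}
\kappa_1\Big\|\Big(\sum_i|Tf_i|^2\Big)^{1/2}\Big\|_{L^q(\nu)}
&=\big\|\mathbb E|TF|\big\|_{L^q(\nu)}
\le\|T\|\big(\mathbb E\|F\|_{L^p(\mu)}^p\big)^{1/p}\\
&=\kappa_p\|T\|\,\Big\|\Big(\sum_if_i^2\Big)^{1/2}\Big\|_{L^p(\mu)}.
\end{aligned}
$$
Taking the functions $a_Q1_Q$ proves (1), even without the cutoffs $1_{R(Q)}$, with $\mathcal T\lesssim\|T\|$. The same argument applies to $T^*$. ∎

## 4. Two remarks

**Which tests are used.** The proof also gives the refinement in [V1, Remark 2]. In (7) we need (1) only with $R(Q)\subseteq Q^{(r+1)}$. Otherwise we test only single pairs $P,P'$ of top cubes. These cubes have touching closures when each generation is a translate of the standard grid. If an increasing sequence of dyadic cubes exhausts $\mathbb R^n$, one top cube suffices, and then $P=P'$.

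**Global testing and the dependence on $r$.** Let $\mathcal G,\mathcal G^*$ be the best constants in (1) and its dual when the cutoffs $1_{R(Q)}$ are omitted. Then $\mathcal T\le\mathcal G$, and (7) holds with $\mathcal G$ in place of $N\mathcal T$. The same proof therefore gives a quantitative form of [V1, Theorem 1.1]:
$$
\mathcal G+\mathcal G^*\lesssim\|T\|\lesssim N^{1/2}(\mathcal G+\mathcal G^*).
$$

For $p=q=2$ the factor $N^{1/2}$ is optimal as $r\to\infty$. Let $\mu=\nu$ be Lebesgue measure and let $P\in\mathcal D_0$ be a unit cube. Let $h$ vanish off $P$, equal $+1$ or $-1$ on each cube of $\mathcal D_{r+1}$ in $P$, and have mean zero on each cube of $\mathcal D_r$. The self-adjoint operator $Tf=\langle f,h\rangle h$ has norm $1$.

If $\Delta_RT1_Q\ne0$, then $Q,R\subseteq P$ and $\operatorname{gen}Q>\operatorname{gen}R=r$. Such a pair satisfies neither (a) nor (b), so $T$ is well localized with parameter $r$. Finally, $\|T1_Q\|_2=|\int_Qh|$ is at most $|Q|$ and vanishes unless $|Q|\le1/N$. Hence
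$$
\mathcal G=\mathcal G^*=\sup_Q|Q|^{-1/2}\|T1_Q\|_2\le N^{-1/2}.
$$

## Appendix: proof of (2)

These arguments are classical. The case $s>2$ follows Garsia [G]. The case $s\le2$ is the martingale form of the convexity argument in [St, Chapter IV].

Write $S=S_\sigma u$, $M=M_\sigma u$, $u_k=E_k^\sigma u$ and $\delta_k=u_k-u_{k-1}$ for $0\le k\le K$, with $u_{-1}=0$. Doob's inequality, applied to $|u|$, gives $\|M\|_s\le s'\|u\|_s$. It remains to show that $\|S\|_s\le C_s\|M\|_s$. Both norms are finite for $u\in L^s(\sigma)$.

**Case $s>2$.** Put $S_k^2=\sum_{j=0}^k|\delta_j|^2$, $S_{-1}=0$ and $w_j=S_j^{s-2}-S_{j-1}^{s-2}\ge0$. By convexity, $S_k^s-S_{k-1}^s\le\frac s2S_k^{s-2}|\delta_k|^2$. On each cube of $\mathcal D_j$, the function $w_j$ is constant and $\delta_j,\dots,\delta_K$ are orthogonal. Therefore
$$
\int S^s\,d\sigma
\le\frac s2\sum_j\int w_j\sum_{k\ge j}|\delta_k|^2\,d\sigma
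=\frac s2\sum_j\int w_j|u_K-u_{j-1}|^2\,d\sigma
\le2s\int S^{s-2}M^2\,d\sigma .
$$
Hölder's inequality gives $\|S\|_s\le\sqrt{2s}\,\|M\|_s$.

**Case $1<s\le2$.** Away from the origin, the Hessian of $\varphi(x)=|x|^s$ is at least $s(s-1)|x|^{s-2}I$. Along every segment, $\varphi$ has an absolutely continuous derivative. The segment from $u_{k-1}$ to $u_k$ lies in $\{|x|\le M\}$, so Taylor's formula gives
$$
\tfrac12s(s-1)M^{s-2}|\delta_k|^2\le|u_k|^s-|u_{k-1}|^s-\nabla\varphi(u_{k-1})\cdot\delta_k .
$$
Where $M=0$, we read the left side as $0$. The gradient term has integral zero: for $k\ge1$ because $E^\sigma_{k-1}\delta_k=0$, and for $k=0$ because $\nabla\varphi(0)=0$. Summing in $k$ and integrating,
$$
\tfrac12s(s-1)\int M^{s-2}S^2\,d\sigma\le\int|u_K|^s\,d\sigma\le\int M^s\,d\sigma .
$$
Considering $S\le M$ and $S>M$ separately shows that $S^s\le M^s+M^{s-2}S^2$, which completes the proof. ∎
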